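\documentclass[aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}

\begin{document}

\title{Unitarity limits on a priori mixed baryons and weak radiative decays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Weak radiative decays of hyperons have been attributed to flavor and parity mixing with heavy mirror baryons, using assumed dipole couplings.
Here that assumption is replaced by bounds that follow from unitarity and analyticity, for arbitrary spectra, flavor structures, phases, and form factors.
An admixture $\theta$ of states heavier than $M$ induces a transition moment of at most $2\theta m_p/(\sqrt\alpha\,M)$ nuclear magnetons, up to a known mass factor, and the constant is optimal.
With the published mixing angles the observed asymmetries require $M\lesssim150$ GeV, whereas the scheme places $M$ above $10^6$ GeV.
Even with free angles and an arbitrary pseudoscalar octet mass term, mixing entries below 1 GeV require $M\lesssim20$ TeV.
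\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

When a particle mixes with another, it inherits some of the couplings of its partner.
Garc\'{\i}a, Huerta, and S\'anchez-Col\'on~\cite{ghs} proposed that weak radiative decays of hyperons arise in this way.
In their scheme a tiny term in the mass operator violates flavor and parity.
It gives each octet baryon \emph{a priori} admixtures of other octet baryons and of very heavy mirror baryons of opposite parity, and the decay $A\to B\gamma$ becomes an ordinary electromagnetic transition.
Let us write its amplitude and width as
\begin{equation}
{\cal M}=\frac{e}{2m_p}\,\epsilon^*_\mu\,\bar u_B\,(C+D\gamma_5)\,i\sigma^{\mu\nu}q_\nu\,u_A ,
\qquad
\Gamma=\frac{\alpha k^3}{m_p^2}\,(|C|^2+|D|^2),
\label{amp}
\end{equation}
where $k$ is the photon energy.
The main result of Ref.~\cite{ghs} gives $C$ and $D$ in terms of three angles and the anomalous magnetic moments $f$.
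For $\Sigma^+\to p\gamma$ it reads
\begin{equation}
C=\sigma\,(f_{\Sigma^+}-f_p),\qquad D=\delta' f_p-\delta f_{\Sigma^+}.
\label{old}
\end{equation}
All of $D$, and hence the whole decay asymmetry, comes from the mirror baryons.
It rests on the assumption, called S5 there, that the ordinary--mirror dipole couplings equal the ordinary moments.

Later work refined the fit and compared the angles with those from non-leptonic decays~\cite{universality}, extended the scheme to $\Omega^-$ and kaon decays~\cite{extensions}, and estimated that the mirror masses must be at least of order $10^6$ GeV~\cite{lower}.
To our knowledge, no limit has been placed on the dipole couplings and no upper limit on the masses.
Meanwhile the asymmetries have been measured well.
Covariant chiral perturbation theory accounts for all modes except $\Sigma^+\to p\gamma$~\cite{review}, and a broken $SU(3)$ fit accommodates the ten observables with eight parameters~\cite{chen}.
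A mechanism beyond $W$ exchange is therefore still worth testing.

We have three aims: (i) to obtain the mixing amplitudes without assuming a mirror spectrum, a flavor pattern, or S5, (ii) to find the largest contribution that heavy states can make to them, and (iii) to decide whether this is enough for the data.
Section~\ref{framework} deals with the first, Sec.~\ref{bounds} with the second, and Sec.~\ref{application} with the third.
The last section discusses what remains open.

Our tools are classical.
Sidewise dispersion relations are due to Bincer~\cite{bincer}.
Drell, Finn, and Hearn~\cite{dfh}, Broadhurst~\cite{broadhurst}, and Baluni and Broadhurst~\cite{baluni} combined vertex analyticity with spectral positivity to bound the wave function renormalization of the nucleon.
The extremal method goes back to Meiman and Okubo~\cite{meiman}.
What is new here is the pair of bounds on mixing-induced decay amplitudes, the sum rule of Sec.~\ref{application}, and the resulting upper limits on mirror masses.
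The outcome for the scheme is negative, and we do not offer a new fit to the data.

\section{A framework}
\label{framework}

We state our hypotheses one at a time. Throughout, $M$ is a mass above those of the octet.

H1. The octet fields $\psi$ have the mixing terms
\begin{equation}
{\cal L}_{\rm mix}=-\bar\psi\,(a+b\gamma_5)\,\psi+\sum_A(\bar\eta_A\psi_A+{\rm h.c.}),
\label{mix}
\end{equation}
which conserve charge and change strangeness by one unit.
The matrix $a$ is hermitian and $b$ is antihermitian.
The $\eta_A$ are arbitrary local spinor operators, elementary or composite.
They create no one-particle octet states, since such a piece can be moved into $a$ and $b$.
We split $\eta_A=\eta_A^++\eta_A^-$, where $\eta_A^+$ has the intrinsic parity of $\psi_A$ and $\eta_A^-$ the opposite one.
Ref.~\cite{ghs} is the case in which $b=0$, $\eta^+=0$, and $\eta^-$ is a combination of mirror fields.

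H2. Without ${\cal L}_{\rm mix}$ the theory is unitary and Lorentz invariant, and it conserves parity and flavor.
The electromagnetic current is conserved. Soft-photon effects are ignored.

H3. As in Ref.~\cite{ghs}, the mixing acts to first order on the external baryons, and the octet--octet terms are evaluated with the on-shell moment matrix $f$.

The octet--octet terms are removed by $\psi\to(1+\varepsilon+\varepsilon_5\gamma_5)\psi$, with antihermitian
\begin{equation}
\varepsilon_{BA}=\frac{a_{BA}}{m_A-m_B},\qquad
\varepsilon_{5,BA}=-\frac{b_{BA}}{m_A+m_B}.
\label{angles}
\end{equation}
Under this rotation $\bar\psi\to\bar\psi(1-\varepsilon+\varepsilon_5\gamma_5)$.
The charge coupling is unchanged, and $f$ becomes $f+[f,\varepsilon]+\{f,\varepsilon_5\}\gamma_5$.

Now let $\eta$ be the part of $\eta_A^+$ or $\eta_A^-$ that has the strangeness of $B$, and let $\Omega=1$ or $\gamma_5$, respectively.
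For a real photon and total momentum $p$, covariance and parity give
\begin{equation}
\langle B\gamma,{\rm out}|\bar\eta(0)|0\rangle=\frac{e}{2m_p}\,\epsilon^*_\mu\,\bar u_B\,\Omega
\left[\gamma^\mu F_1(\slashed p)+i\sigma^{\mu\nu}q_\nu F(\slashed p)\right].
\label{vertex}
\end{equation}
By the Ward identity, replacing $\epsilon^*_\mu$ with $q_\mu$ gives a multiple of $\langle B|\bar\eta|0\rangle=0$.
Thus $(\slashed p\mp m_B)F_1(\slashed p)=0$ and $F_1$ vanishes.
A single function $F(W)$ of the eigenvalue $W=\pm\sqrt{p^2}$ of $\slashed p$ remains.

H4. $F(W)$ is analytic off the real axis~\cite{bincer}.
For real $|W|>M$ it extends continuously to both edges of the axis, where it gives the matrix elements with out and in states.
It grows at most like a power at infinity and at $W=\pm M$.

Acting on $u_A$, Eq.~(\ref{vertex}) adds $F(m_A)$ to $C$ or to $D$.
The mixing of the final baryon is the crossed process, with $A$ and $B$ interchanged.
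Altogether,
\begin{equation}
C=[f,\varepsilon]_{BA}+R_C,\qquad D=\{f,\varepsilon_5\}_{BA}+R_D ,
\label{new}
\end{equation}
where each remainder is the sum of two vertex functions, one for each baryon.
The octet terms are those of the ground-state pole model~\cite{graham}.
They reproduce the $C$ of Ref.~\cite{ghs}, and also its $D$ in the special case $\delta'=-\delta$, without mirror baryons.

It remains to define the size of the mixing.
For real $W$ of either sign, take $p=(|W|,{\bf 0})$ and a spinor $w$ with $\slashed p\,w=Ww$ and $w^\dagger w=2|W|$.
The spectral function $\rho\ge0$ of $\eta$ is given by
\begin{equation}
\sum_X(2\pi)^4\delta^4(p-p_X)\,|\langle X|\bar\eta(0)w|0\rangle|^2=4\pi|W|\,\rho(W).
\label{rho}
\end{equation}
The states $X$ have $J=1/2$, and the two signs of $W$ select the two parities. We set
\begin{equation}
\theta^2=\int_{|W|>M}\frac{\rho(W)\,dW}{(W-m_A)^2},\qquad
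\mu^2=\int_{|W|>M}\rho(W)\,dW .
\label{norms}
\end{equation}
For a free field $\chi$ of mass $M'>M$ and $\eta=\Delta\chi$, one has $\rho=|\Delta|^2\delta(W-M')$.
Then $\theta=|\Delta|/(M'-m_A)$ is the mixing angle and $\mu=|\Delta|$ is the off-diagonal entry of the mass matrix.
In general $\theta^2$ is the probability of the heavy admixture, which we take to be finite.

The last hypothesis expresses the premise of Ref.~\cite{ghs} that an octet baryon mixes only with the octet and with very heavy states.
Our first bound does not use it.

H5. Apart from states containing a photon, $\eta$ creates no state lighter than $M$.
Photon rescattering below $M$, which is of relative order $\alpha$, is neglected, so that $F$ is analytic on $-M<W<M$.

\section{Two bounds}
\label{bounds}

Let $v(W)$ be the vector of states in Eq.~(\ref{rho}), normalized to $\|v\|^2=\rho$.
For given $W$ and $J_z$ there is exactly one $B\gamma$ channel with $J=1/2$ and the required parity.
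Call its unit vectors $|{\rm in}\rangle$ and $|{\rm out}\rangle$.
Its contribution to Eq.~(\ref{rho}) is the phase-space integral that gives the width in Eq.~(\ref{amp}), namely $2|W|\,\alpha k^3|F|^2/m_p^2$.
Hence the projections of $v$ on $|{\rm out}\rangle$ and $|{\rm in}\rangle$ are $n(W)$ times the two boundary values $F(W\pm i0)$, where
\begin{equation}
n^2(W)=\frac{\alpha k^3}{2\pi m_p^2},\qquad k=\frac{W^2-m_B^2}{2|W|}.
\label{phase}
\end{equation}
In particular,
\begin{equation}
n^2(W)\,|F(W\pm i0)|^2\le\rho(W).
\label{positivity}
\end{equation}
We also write $\langle{\rm out}|{\rm in}\rangle=1+2i\,t(W)$.
Unitarity gives $0\le{\rm Im}\,t\le1$.

Let ${\rm disc}\,F=F(W+i0)-F(W-i0)$. The contribution of the states heavier than $M$ is
\begin{equation}
F_>(W_0)=\frac1{2\pi i}\int_{|W|>M}\frac{{\rm disc}\,F(W)}{W-W_0}\,dW .
\label{heavy}
\end{equation}

\medskip
\noindent\textbf{Bound 1.}
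\emph{Under H1--H4,}
\begin{equation}
|F_>(m_A)|\le\theta\,\kappa_B,\qquad
\kappa_B^2=\frac{2m_p^2}{\pi\alpha}\int_{|W|>M}\frac{{\rm Im}\,t}{k^3}\,dW ,
\label{bound1}
\end{equation}
\emph{and, whatever the dynamics,}
\begin{equation}
\kappa_B\le\frac{4m_p}{\sqrt{\pi\alpha}}\,\frac{M}{M^2-m_B^2}\simeq\frac{24.8\ {\rm GeV}}{M}.
\label{kappa}
\end{equation}
\emph{No subtraction constant accompanies $F_>$: the difference $F-F_>$ is analytic for $|W|>M$ and vanishes at infinity.}

\medskip
To prove this, note that the vector $|{\rm out}\rangle-|{\rm in}\rangle$ has squared norm $2-2\,{\rm Re}(1+2it)=4\,{\rm Im}\,t$.
Its scalar product with $v$ is $\pm n\,{\rm disc}\,F$, so
\begin{equation}
n\,|{\rm disc}\,F|\le2\sqrt{\rho\,{\rm Im}\,t}.
\label{disc}
\end{equation}
Inserting this in Eq.~(\ref{heavy}) and applying the Schwarz inequality, we get
\[
|F_>(m_A)|\le\frac1\pi\int_{|W|>M}\frac{\sqrt\rho}{|W-m_A|}\,\frac{\sqrt{{\rm Im}\,t}}{n}\,dW
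\le\frac\theta\pi\left(\int_{|W|>M}\frac{{\rm Im}\,t}{n^2}\,dW\right)^{1/2},
\]
which is Eq.~(\ref{bound1}).
Equation~(\ref{kappa}) follows from ${\rm Im}\,t\le1$ and
\[
\int_{|W|>M}\frac{dW}{k^3}=\frac{4(2M^2-m_B^2)}{(M^2-m_B^2)^2}\le\frac{8M^2}{(M^2-m_B^2)^2}.
\]
Finally, $F-F_>$ has no discontinuity for $|W|>M$ and grows at most like a power, so its Laurent series has finitely many nonnegative powers.
By Eq.~(\ref{positivity}) and $\theta<\infty$, both boundary values of $F$ are square integrable on $|W|>M$.
So are those of $F_>$, which is the Cauchy integral of a square integrable function.
The nonnegative powers are therefore absent, and the proof is complete.

\medskip
The quantity $\kappa_B$ is measurable in principle.
The $J=1/2$ part of the helicity-1/2 photoabsorption cross section on $B$ is
$\sigma_J=(4\pi/k^2)[{\rm Im}\,t(W)+{\rm Im}\,t(-W)]$, and the laboratory photon energy obeys $d\nu/\nu=dW/k$.
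Thus $\kappa_B^2=(m_p^2/2\pi^2\alpha)\int\sigma_J\,d\nu/\nu$, with the integral taken over energies above $M$.
For one narrow resonance $\kappa_B$ is just its transition moment, and Eq.~(\ref{bound1}) has the form ``angle times moment'' of Eq.~(\ref{old}).

When H5 holds we have $F=F_>$, and the best constant can be found exactly.
Map the plane cut along $|W|\ge M$ onto the unit disk by
\begin{equation}
W=\frac{2Mz}{1+z^2},\qquad z=\frac{W}{M+\sqrt{M^2-W^2}},
\label{map}
\end{equation}
and let $z_A$ and $z_B$ be the images of $m_A$ and $m_B$. Define
\begin{equation}
\Phi=(1-z_A^2)\,(1+z_A^2)^{1/2}\left(\frac{1+z_B^2}{1-z_A^2z_B^2}\right)^3=1+O(m_{A,B}^2/M^2).
\label{phi}
\end{equation}

\medskip
\noindent\textbf{Bound 2.}
\emph{Under H1--H5,}
\begin{equation}
|F(m_A)|\le\frac{2m_p\Phi}{\sqrt\alpha}\,\frac{\theta}{M},
\qquad
|F(m_A)|\le\frac{m_p\Phi}{\sqrt\alpha}\,\frac{\mu}{M^2-m_A^2}.
\label{bound2}
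\end{equation}
\emph{Neither constant can be lowered on the basis of analyticity and unitarity.}

\medskip
For the proof, integrate Eq.~(\ref{positivity}) along both edges of both cuts:
\begin{equation}
\oint\omega\,|F|^2\,|dW|\le\frac{32\pi m_p^2}{\alpha}\,\theta^2,\qquad
\omega=\frac{|W^2-m_B^2|^3}{|W|^3\,(W-m_A)^2}.
\label{weight}
\end{equation}
For real $c$ with $|c|<M$ and image $z_c$, one has
$W-c=2M(z-z_c)(1-z_cz)/[(1+z^2)(1+z_c^2)]$.
On the unit circle $|z-z_c|=|1-z_cz|$, so there $|W-c|=|O_c(z)|$ with
\[
O_c(z)=\frac{2M\,(1-z_cz)^2}{(1+z^2)(1+z_c^2)}.
\]
This function is analytic and has no zeros in the disk. It follows that $\omega=|O|$ on the circle, where
\begin{equation}
O(z)=\frac{(O_{m_B}O_{-m_B})^3}{O_0^3\,O_{m_A}^2}
=\frac{2M\,(1-z_B^2z^2)^6\,(1+z_A^2)^2}{(1+z^2)\,(1+z_B^2)^6\,(1-z_Az)^4}.
\label{outer}
\end{equation}
Put $G=F\sqrt{O\,W'}$, with $W'=dW/dz=2M(1-z^2)/(1+z^2)^2$.
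The left side of Eq.~(\ref{weight}) is then $\int_0^{2\pi}|G(e^{i\varphi})|^2d\varphi$.

By H4, $(1-z^4)^jG$ is bounded in the disk for some integer $j$.
Since $1-z^4$ is an outer function, $G$ belongs to the Smirnov class.
A function in this class with square integrable boundary values lies in the Hardy space $H^2$~\cite{duren}.
The Schwarz inequality applied to its Taylor series now gives
\begin{equation}
|G(z_A)|^2\le\frac{1}{1-z_A^2}\int_0^{2\pi}|G|^2\,\frac{d\varphi}{2\pi}
\le\frac{16m_p^2\,\theta^2}{\alpha\,(1-z_A^2)}.
\label{kernel}
\end{equation}
Equation~(\ref{outer}) gives $O(z_A)W'(z_A)=4M^2/[(1-z_A^2)\Phi^2]$, and the first inequality in Eq.~(\ref{bound2}) follows.
For the second, replace $\theta$ by $\mu$, $\omega$ by $\omega\,(W-m_A)^2$, and $O$ by $O\,O_{m_A}^2$.
This divides the bound by $O_{m_A}(z_A)=2(M^2-m_A^2)/M$.

The first step of Eq.~(\ref{kernel}) is an equality for $G\propto1/(1-z_Az)$, that is, for
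\begin{equation}
F\propto\frac{(1-z_Az)\,(1+z^2)^{3/2}}{(1-z_B^2z^2)^3\,(1-z^2)^{1/2}}.
\label{extremal}
\end{equation}
This function obeys H4 and H5, and its two boundary values are complex conjugates.
Take $B\gamma$ to be the only channel, with $\rho=n^2|F|^2$ and with $1+2it$ equal to the ratio of the out and in boundary values.
The scattering is then exactly unitary, and Eq.~(\ref{positivity}) is saturated on both edges.
The first bound is therefore attained.
Dividing Eq.~(\ref{extremal}) by $O_{m_A}$ does the same for the second, and the proof is complete.

\medskip
Let $\theta^\pm_A$ and $\mu_A^\pm$ be the quantities~(\ref{norms}) for $\eta_A^\pm$, and similarly for $B$.
For $M\gg m_A$ the remainder in Eq.~(\ref{new}) obeys
\begin{equation}
|R_D|\le22.0\ {\rm GeV}\,\frac{\theta_A^-+\theta_B^-}{M},\qquad
|R_D|\le11.0\ {\rm GeV}\,\frac{\mu_A^-+\mu_B^-}{M^2},
\label{remainder}
\end{equation}
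and $R_C$ obeys the same inequalities with the superscript $+$.
Equations~(\ref{new}) and (\ref{remainder}) are our replacement for the amplitudes of Ref.~\cite{ghs}.

\section{An application}
\label{application}

We first test S5.
The term $\delta'f_p$ in Eq.~(\ref{old}) comes from the mirror proton in the $\Sigma^+$, whose admixture is $\theta=|\delta'|$.
Bound 1 allows the heavy states to supply this term only if $\kappa_p\ge f_p=1.79$, that is, if $M\le14$ GeV.
Ref.~\cite{ghs} suggests that the dipole coupling may have hadronic size at $W\sim1$ GeV while being set by the mirror mass at $W\sim M$.
No such function is compatible with H4 and H5 for large $M$, since our bounds allow every dependence on $W$.

We now drop S5 and turn to the data.
The width fixes ${\cal N}^2=|C|^2+|D|^2$, and the asymmetry obeys $|\alpha_\gamma|\le2|C||D|/{\cal N}^2$.
For any $C$ and any phases, therefore,
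\begin{equation}
D_-\le|D|\le D_+,\qquad
D_\pm^2=\tfrac12\,{\cal N}^2\left(1\pm\sqrt{1-\alpha_\gamma^2}\right).
\label{window}
\end{equation}
Table~\ref{table1} lists these limits for the three decays with large measured asymmetries.
In the limits on $M$ below we lower the required amplitude by two standard deviations.

Consider first $b=0$, as in Ref.~\cite{ghs}, with arbitrary $a$ and $\eta$.
Then $D=R_D$, and $\Xi^0\to\Sigma^0\gamma$ requires $|R_D|\ge2.47\times10^{-7}$.
Equation~(\ref{remainder}) gives
\begin{equation}
\theta^-_{\Xi^0}+\theta^-_{\Sigma^0}\ge1.1\times10^{-8}\,\frac{M}{\rm GeV},
\qquad
M\lesssim9.4\ {\rm TeV}\,\sqrt{\bar\mu/{\rm GeV}},
\label{limit1}
\end{equation}
where $\bar\mu$ is the largest of the $\mu^-$.
The physical states of Ref.~\cite{ghs} have $\theta^-_{\Xi^0}=\sqrt2\,|\delta'|$ and $\theta^-_{\Sigma^0}=|\delta|/\sqrt2$.
All determinations in Refs.~\cite{ghs,universality} satisfy $|\delta|,|\delta'|<0.8\times10^{-6}$ at two standard deviations.
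The sum of the two admixtures is thus at most $1.7\times10^{-6}$, and
\begin{equation}
M\lesssim150\ {\rm GeV}.
\label{limit2}
\end{equation}
This lies almost four orders of magnitude below the lower limit of Ref.~\cite{lower}.
At $M=10^6$ GeV these angles give $|D|<4\times10^{-11}$.
With the observed rate this means $|\alpha_\gamma|\lesssim10^{-4}$, against the measured $-0.72\pm0.05$.

Equation~(\ref{new}) offers one other source of parity violation, the pseudoscalar term $b$.
Let it be an arbitrary complex $SU(3)$ octet, with both $F$ and $D$ couplings.
In the phase convention of Ref.~\cite{ghs} its two invariants $\beta_1,\beta_2$ give
$b_{p\Sigma^+}=\beta_1$, $b_{\Sigma^0\Xi^0}=\beta_2/\sqrt2$, and $b_{\Lambda\Xi^0}=(2\beta_1+\beta_2)/\sqrt6$.
Call the corresponding elements of $\varepsilon_5$, in this order, $x_1$, $x_2$, and $x_3$.
With physical masses in Eq.~(\ref{angles}), they satisfy
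\begin{equation}
x_3=0.715\,x_1+0.596\,x_2 .
\label{octet}
\end{equation}
We take $f$ to be the measured magnetic moment~\cite{pdg} minus the Dirac moment $Q_Am_p/m_A$.
This gives $f_p=1.793$, $f_{\Sigma^+}=1.669$, $f_\Lambda=-0.613$, $f_{\Xi^0}=-1.250$, and $f_{\Sigma^0\Lambda}=-1.61\pm0.08$.
For the unmeasured $f_{\Sigma^0}$ we follow Ref.~\cite{ghs} and use the mean of the $\Sigma^\pm$ magnetic moments with a 10\% error, $0.649\pm0.065$.
The octet terms $D^0=\{f,\varepsilon_5\}$ of the three decays, labeled by the final baryon, are
\begin{align}
D^0_p&=(f_p+f_{\Sigma^+})\,x_1=3.462\,x_1,\nonumber\\
D^0_\Lambda&=(f_\Lambda+f_{\Xi^0})\,x_3+f_{\Sigma^0\Lambda}\,x_2=-1.863\,x_3-1.61\,x_2,\label{three}\\
D^0_\Sigma&=f_{\Sigma^0\Lambda}\,x_3+(f_{\Sigma^0}+f_{\Xi^0})\,x_2=-1.61\,x_3-0.601\,x_2.\nonumber
\end{align}
Eliminating the angles between Eqs.~(\ref{octet}) and (\ref{three}), we obtain the parameter-free sum rule
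\begin{equation}
D^0_\Sigma-0.574\,D^0_\Lambda+0.112\,D^0_p=0 .
\label{sumrule}
\end{equation}
The measured amplitudes do not obey it. By Eq.~(\ref{window}) and Table~\ref{table1},
\begin{equation}
|D_\Sigma-0.574\,D_\Lambda+0.112\,D_p|\ge
D_{\Sigma,-}-0.574\,D_{\Lambda,+}-0.112\,D_{p,+}=(1.45\pm0.27)\times10^{-7}.
\label{gap}
\end{equation}
The error includes those of the moments, and the discrepancy exceeds five standard deviations.

Moderate $SU(3)$ breaking in $b$ cannot remove it.
If a term $rx_3$ is added to the right side of Eq.~(\ref{octet}), the left side of Eq.~(\ref{sumrule}) becomes $-0.541\,rx_3$.
Equations~(\ref{three}) give $x_3=-1.093\,(D^0_\Sigma-0.373\,D^0_\Lambda)$.
With $D=D^0$ and the central limits in Table~\ref{table1}, one then needs $|r|>1.1$.

For an octet $b$, the gap in Eq.~(\ref{gap}) must therefore be filled by the remainders.
If $\bar\theta$ is the largest of the $\theta^-$, Eq.~(\ref{remainder}) bounds their combination by $74\ {\rm GeV}\,\bar\theta/M$ and by $37\ {\rm GeV}\,\bar\mu/M^2$.
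They must supply at least $0.91\times10^{-7}$, so
\begin{equation}
\bar\theta\ge1.2\times10^{-9}\,\frac{M}{\rm GeV},\qquad
M\lesssim20\ {\rm TeV}\,\sqrt{\bar\mu/{\rm GeV}}.
\label{limit3}
\end{equation}
No fitted angle enters these limits.
Mirror baryons at $10^6$ GeV would need an off-diagonal mass entry above 2 TeV.
The entries contemplated in Ref.~\cite{lower} are of order $0.25$ GeV.

\section{Discussion and Conclusions}
\label{discussion}

We have obtained the a priori mixing amplitudes as octet terms, fixed by the magnetic moments and the octet angles, plus a remainder with an optimal bound.
The bound holds for any number of heavy partners, for continua as well as resonances, and with or without $CP$ violation.
Its origin is simple.
The radiative width of a state grows as the cube of its mass, so unitarity forces the dipole coupling to fall as $1/M$, and analyticity carries this suppression down to the hyperon mass.

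Ref.~\cite{ghs} asked whether a priori mixing is negligible, comparable to $W$ exchange, or dominant in these decays.
For mirror baryons with the masses and angles proposed so far, the answer is the first.
They supply less than $2\times10^{-4}$ of the parity-violating amplitude observed in $\Xi^0\to\Sigma^0\gamma$.
By Bound 1 this statement about the heavy states holds even without H5.

Our hypotheses leave several possibilities open.
We have not excluded a pseudoscalar mass term far from an octet.
Such a term could not come from a quark mass matrix, whose off-diagonal entries can be rotated away exactly~\cite{fkw}.
Nor have we excluded partners light enough to satisfy Eq.~(\ref{limit1}) or Eq.~(\ref{limit3}).
Non-leptonic decays need a separate analysis, because a Yukawa coupling is dimensionless and unitarity does not make it fall as $1/M$.

One may also give up H5 and let $\eta$ create ordinary light hadrons.
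The amplitude then comes from $F-F_>$, that is, from ordinary resonances and continua, as in the negative-parity pole models~\cite{poles}.
We do not expect very heavy mirror fields to feed this part appreciably.
If the theory below $M$ is ordinary QCD, the light part of $\eta$ is a local operator of dimension at least $9/2$, whose spectral function grows at least as $|W|^5$ up to logarithms.
If its total spectral weight is of order $\mu^2$, its coefficient is at most of order $\mu/M^3$.
This last argument is power counting and is not part of the bounds proved above.

Within H1--H5, and with a pseudoscalar mass term that is absent or an octet, the question is settled.
A small flavor and parity violating term in the mass operator cannot produce the observed asymmetries through mixing with very heavy baryons.

\begin{table}[h]
\caption{
Measured branching fractions (in units of $10^{-3}$) and asymmetries, with the moduli ${\cal N}$ and the limits $D_\pm$ of Eq.~(\ref{window}) (in units of $10^{-7}$).
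The first two rows use the values compiled in Ref.~\cite{chen}.
The third is the weighted mean of $3.33\pm0.10$ and $-0.69\pm0.06$~\cite{review} with $3.69\pm0.24$ and $-0.807\pm0.096$~\cite{bes}.
The lifetimes are $\tau_{\Sigma^+}=(0.8018\pm0.0026)\times10^{-10}$ s and $\tau_{\Xi^0}=(2.90\pm0.09)\times10^{-10}$ s~\cite{pdg}.
Errors are propagated linearly and added in quadrature.
}
\label{table1}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Decay & $k$ (MeV) & Fraction & $\alpha_\gamma$ & ${\cal N}$ & $D_-$ & $D_+$\\
\hline
$\Sigma^+\to p\gamma$ & 224.6 & $0.996\pm0.028$ & $-0.69\pm0.05$ & $2.95\pm0.04$ & $1.10\pm0.10$ & $2.74\pm0.05$\\
$\Xi^0\to\Lambda\gamma$ & 184.1 & $1.24\pm0.07$ & $-0.72\pm0.05$ & $2.33\pm0.07$ & $0.91\pm0.08$ & $2.15\pm0.08$\\
$\Xi^0\to\Sigma^0\gamma$ & 116.5 & $3.38\pm0.09$ & $-0.72\pm0.05$ & $7.65\pm0.16$ & $2.99\pm0.26$ & $7.04\pm0.18$\\
\end{tabular}
\end{ruledtabular}
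\end{table}

\end{document}
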